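# Rational homotopy of spaces of Ricci-positive metrics on spheres and connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of metrics of positive Ricci curvature on $S^d$ has an element of infinite order in $\pi_k$ whenever $1\le k\le d-5$ and $k+d\equiv3\pmod 4$. The same holds for every spin manifold with a core metric, in particular for all simply connected connected sums of products of spheres. In odd dimensions $d\ge9$, the rational cohomology of these spaces contains a polynomial ring.

## 1. Introduction

For a closed $d$-manifold $M$, let $\mathcal R(M)\subset\mathcal R^+(M)$ be the spaces of metrics of positive Ricci curvature and of positive scalar curvature (psc), with the $C^\infty$ topology.

### Previous results

Let $\mathcal F(M)$ be a nonempty $\mathrm{Diff}(M)$-invariant space of metrics with a continuous equivariant map to $\mathcal R^+(M)$. The main example is $\mathcal R(M)$. Improving on Botvinnik–Ebert–Wraith [BEW], Frenck and Reinhold [FR, Theorem A] proved:

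> If $M$ is spin, $d\ge10$, $d\ne13$, and $M$ has a connected summand $S^{\lfloor d/2\rfloor}\times S^{\lceil d/2\rceil}$, then at some base point either $\pi_1\mathcal F(M)$ is infinite or $\pi_j\mathcal F(M)\otimes\mathbb Q\neq0$ for some $2\le j\le9$.

The other main results on $\mathcal R(M)$ are as follows.

* Krannich–Kupers–Randal-Williams [KKR] found a homotopy class of infinite order for $M=\mathbb{HP}^2$. Frenck [Fr] found such classes, in a range of degrees, for simply connected spin manifolds with a nonzero rational Pontryagin class. See also [MS] for $\mathbb{OP}^2$. These classes come from $\mathrm{Diff}(M)$ and are detected by the $\hat A$-genus of a bundle over a sphere. That invariant vanishes if $M$ has trivial rational Pontryagin classes [HSS, Proposition 1.9], as spheres and connected sums of products of spheres do.
* Wraith [Wr] showed that $\mathcal R(S^{4m-1})$ has infinitely many components for $m\ge2$. Burdick [Bu3] extended this to spin manifolds with core metrics.
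* Crowley–Schick–Steimle [CSS] found homotopy classes of order two.
* Botvinnik–Walsh–Wraith [BWW] found rational homotopy classes in the observer moduli space of odd-dimensional spheres, which is a quotient of $\mathcal R(S^d)$.

For $\mathcal R^+(M)$ much more is known [HSS, BERW]. Those results rely on Gromov–Lawson surgery, which does not preserve positive Ricci curvature.

### New results

A *core metric* on $M$ is a Ricci-positive metric containing an isometric copy of the round $d$-dimensional hemisphere [Bu1; Re, Definition 1.2]. Core metrics exist on spheres and on $\mathbb{CP}^n$, $\mathbb{HP}^n$ and $\mathbb{OP}^2$. The class of manifolds admitting one is closed under connected sums and under taking linear sphere bundles with fibre of dimension at least two [Bu1, Bu2, Bu3, Re].

For $M$ spin and $k+d\equiv3\pmod4$, the Dirac operator defines a class $c_k\in H^k(\mathcal R^+(M);\mathbb Q)$. Evaluating it on spheres gives the index difference $I\colon\pi_k\mathcal R^+(M)\to\mathbb Z$; see Section 2.

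**Theorem A.** *Let $M$ be a closed spin manifold of dimension $d\ge6$, and let $g$ be a core metric on $M$, for example the round metric on $S^d$. For every $k$ with*
$$1\le k\le d-5,\qquad k+d\equiv3\pmod4,\tag{1}$$
*the homomorphism $I\colon\pi_k(\mathcal R(M),g)\to\mathbb Z$ is nonzero. In particular, $\pi_k(\mathcal R(M),g)$ contains an element of infinite order whose image in $H_k(\mathcal R^+(M);\mathbb Q)$ is nonzero.*

For these manifolds, Theorem A removes the connected summand hypothesis and the alternatives from the Ricci-positive case of [FR]. It gives about $d/4$ specified degrees, and it covers the dimensions $6,8,9,13$. To my knowledge, no element of infinite order in $\pi_k\mathcal R(S^d)$ was previously known for any $k\geq 1$ and any $d$.

For comparison, [FR] obtains for $S^{21}\times S^{21}$ a nonzero rational cohomology group in one degree from each of five pairs. Theorem A gives nonzero rational homotopy and homology in each of the ten degrees $1,5,\dots,37$.

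**Theorem B.** *In Theorem A, suppose that $d\ge9$ is odd. Then the classes $c_k$, for $k$ as in (1), are algebraically independent in the rational cohomology of the component of $g$ in $\mathcal R(M)$. Hence this component has nonzero rational cohomology in infinitely many degrees.*

We also record a short sharpening of the theorem of [FR] in its full generality. It uses their bundles and needs no core metric.

**Theorem C.** *Let $M=M'\#(S^p\times S^q)$ be closed and spin. Let $a,b\ge2$ be such that $a+p$ and $b+q$ are divisible by $4$, with $a+p<2q$ and $b+q<2p$. Then, for every $g\in\mathcal F(M)$, one of the groups $\pi_{a-1}$, $\pi_{b-1}$, $\pi_{a+b-1}$ of $(\mathcal F(M),g)$ contains an element of infinite order.*

Under the hypotheses of [FR, Theorem A], one can take $a,b\in\{2,3,4,5\}$. I do not know whether the upper bound on $k$ in Theorem A can be removed, as it can for $\mathcal R^+(M)$ [BERW].

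### Method

We construct a *suspension*. It turns a Ricci-positive bundle over $S^k$, whose fibre is a suitable hypersurface $N\subset P$, into a Ricci-positive $P$-bundle over $S^{k-1}$. The two total spaces are psc-bordant.

We apply this twice to a Whitehead product of two linear sphere bundles. After passing to a multiple, the resulting bundle is trivial, so it gives a sphere of metrics on a fixed manifold. Its index is a characteristic number, which we compute. Further suspensions give the higher dimensions.

Several ingredients have precedents. Slowly varying the cross-section of a Ricci-positive neck goes back to Perelman [Pe]; see also [CN, Bu2]. The Whitehead product is a version of Milnor's plumbing pairing, which also underlies [FR]. Trading a loop coordinate for a dimension is used for psc metrics in [BERW].

We use the following theorem of Randal-Williams [RW, Theorem 4.1]:
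$$\pi_l\,B\mathrm{Diff}_\partial(D^{2n})\otimes\mathbb Q=0\qquad\text{for }2n\ge6,\ 1\le l\le 2n-5.\tag{2}$$

Our curvature conditions are open, so continuous families of metrics can be replaced by smooth ones. Cohomology is rational unless stated otherwise.

## 2. The index

Let $V$ be a compact spin $4m$-manifold with a psc metric on $\partial V$. Extend the metric to $V$, as a product near the boundary, and let $\operatorname{ind}(V)\in\mathbb Z$ be the Atiyah–Patodi–Singer index of the Dirac operator. We use three standard facts [APS; KS, §2].

* **(I1)** The index depends only on $V$ and the psc isotopy class of the boundary metric.
* **(I2)** It is additive under gluing along boundary components, and it equals $\hat A(V)$ if $V$ is closed.
* **(I3)** It vanishes if the extension can be chosen psc.

Let $E\to X$ be a bundle with compact base, closed fibres and a fibrewise psc metric $\gamma$. A horizontal distribution and a metric $q$ on $X$ determine submersion metrics $\Lambda^2q\oplus\gamma$ on $E$. By O'Neill's formula [Be, 9.37], their scalar curvature is that of the fibres plus $O(\Lambda^{-2})$. For large $\Lambda$ we obtain a psc metric, which we call a *total metric*. Its isotopy class depends only on the homotopy class of $\gamma$ among fibrewise psc metrics. If $X$ has boundary, the total metric can be taken to be a product near the boundary.

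Fix a spin manifold $M^d$, a metric $g\in\mathcal R^+(M)$, and $k\geq1$ with $k+d\equiv3\pmod4$. For a closed framed manifold $X^k$ and a map $\gamma\colon X\to\mathcal R^+(M)$, put
$$I(X,\gamma)=\operatorname{ind}([0,1]\times X\times M).$$
Here the end $0$ carries the total metric of the constant family $g$, and the end $1$ carries that of $\gamma$.

Suppose that $X=\partial U$ as a framed manifold and that $\gamma$ extends over $U$. Capping off both ends with $U\times M$ gives $I(X,\gamma)=\hat A((U\cup-U)\times M)=0$. So $I$ is a homomorphism on the framed bordism group of $\mathcal R^+(M)$. Rational framed bordism is rational homology, so $I$ defines the class $c_k$.

On homotopy groups, using the bounding framing of $S^k$, we obtain the homomorphism
$$I(\gamma)=\operatorname{ind}(D^{k+1}\times M),\tag{3}$$
where $S^k\times M$ carries the total metric of $\gamma$.

## 3. Equators and necks

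For a metric $dr^2+h_r$ on a cylinder over $N^n$, put $\mathsf S=\frac12h_r^{-1}\partial_rh_r$. For $v$ tangent to $N$, the Ricci curvatures are
$$
\begin{aligned}
\operatorname{Ric}(\partial_r,\partial_r)&=-\operatorname{tr}\mathsf S'-\operatorname{tr}\mathsf S^2,\\
\operatorname{Ric}(\partial_r,v)&=(\operatorname{div}\mathsf S-d\operatorname{tr}\mathsf S)(v),\\
\operatorname{Ric}(v,v)&=\operatorname{Ric}_{h_r}(v,v)-h_r\big((\mathsf S'+(\operatorname{tr}\mathsf S)\mathsf S)v,v\big).
\end{aligned}\tag{4}
$$

**Definition.** A closed Ricci-positive manifold $(P,g)$ has *equator* $(N,h)$ if $h\in\mathcal R(N)$ and
$$P=A\cup([-\delta,\delta]\times N)\cup B,$$
where $g=dr^2+f(r)^2h$ on the middle piece and $f'(0)=0$.

By (4), we have $f''<0$. We always shrink $\delta$ so that
$$\operatorname{Ric}_h>(n-1)f'(r)^2h\qquad\text{for }|r|\le\delta.\tag{5}$$

A *profile* is a smooth function $\phi\colon[0,T]\to(0,\infty)$, for some $T>0$, such that $\phi''<0$, $\phi(r)=f(r-\delta)$ near $0$, and $\phi(r)=f(r-T+\delta)$ near $T$. Its slope lies in $J=[f'(\delta),f'(-\delta)]$. The Ricci tensor of $dr^2+\phi^2h$ is
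$$-n\frac{\phi''}{\phi}\,dr^2+\operatorname{Ric}_h-\big(\phi\phi''+(n-1)\phi'^2\big)h,$$
which is positive definite by (5).

**Lemma 1.** *Let $(P,g)$ have equator $(N,h)$, and let $X$ be compact. For $x\in X$, let $\theta_x\in\mathrm{Diff}(N)$, and let $(\gamma_{x,t})_{t\in[0,1]}$ be a smooth path in $\mathcal R(N)$ from $h$ to $\theta_x^*h$. Assume that these data depend continuously on $x$ in the $C^\infty$ topology, and that the paths are constant on fixed neighbourhoods of $0$ and $1$.*

*Then there are a profile $\phi$ and a smooth function $\tau\colon[0,T]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $T$, such that all the metrics*
$$dr^2+\phi(r)^2\gamma_{x,\tau(r)}\tag{6}$$
*are Ricci-positive. Together with $g|_A$ and $g|_B$, they define Ricci-positive metrics on*
$$P_x=A\cup([0,T]\times N)\cup_{\theta_x}B.$$
*If $\theta_x=\mathrm{id}$ and $\gamma_{x,t}\equiv h$, this metric lies in the component of $g$ in $\mathcal R(P)$.*

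When $\theta_x=\mathrm{id}$, we identify $P_x$ with $P$ by a diffeomorphism $[0,T]\to[-\delta,\delta]$ that is a translation near each end.

*Proof.* Parametrise a profile by its slope $s\in J$, and put $w(s)=1/|\phi''|$. Profiles correspond bijectively to the positive smooth functions $w$ on $J$ that have the germs prescribed by $f$ at the endpoints and satisfy
$$\int_J s\,w(s)\,ds=f(\delta)-f(-\delta).\tag{7}$$
These functions form a convex set. So any profile can be deformed through profiles to the translate of $f$. This proves the last assertion for every choice of $\phi$.

Let $L\ge1$ and $0<\varepsilon<\max J$, and put $H=2f(-\delta)$. We choose $w$ as follows.

* Near $[\varepsilon e^{-L/2},\varepsilon]$, set $w(s)=H\varepsilon/s^3$.
* On $[\varepsilon,\max J]$, extend $w$ so that the integral of $s\,w$ over this interval is $f(-\delta)$.
* On the remaining interval, extend $w$ so that (7) holds. This is possible because that interval contains $0$ in its interior.

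The resulting profile has value $H$ at slope $\varepsilon$. It satisfies $\phi\phi'=H\varepsilon$ while its slope lies in $[\varepsilon e^{-L/2},\varepsilon]$. On this piece, for a suitable translate $\rho$ of $r$,
$$\phi=\sqrt{2H\varepsilon\rho},\qquad \rho_0\le\rho\le e^L\rho_0,\qquad \phi/\rho=2\phi'\le2\varepsilon.$$

Put $\tau=L^{-1}\log(\rho/\rho_0)$ on this piece, $\tau=0$ before it, and $\tau=1$ after it. The corners of $\tau$ can be smoothed without changing (6). Outside this piece, (6) is isometric to $dr^2+\phi^2h$, so it is Ricci-positive. On this piece,
$$\mathsf S=\frac1{2\rho}\big(\mathrm{Id}+L^{-1}\gamma^{-1}\partial_t\gamma\big).$$

Choose $\kappa>0$ with $\operatorname{Ric}_{\gamma_{x,t}}\ge\kappa\gamma_{x,t}$ for all $x,t$. For a unit vector $v$ tangent to $N$, formula (4) gives
$$\operatorname{Ric}(\partial_r,\partial_r)\ge\frac{n/4-C/L}{\rho^2},\qquad
|\operatorname{Ric}(\partial_r,v)|\le\frac{C}{L\rho\phi},\qquad
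\operatorname{Ric}(v,v)\ge\frac{\kappa-C\varepsilon^2}{\phi^2}.$$
The constant $C$ is independent of $x$, $L$ and $\varepsilon$. Hence the Ricci tensor is positive definite for large $L$ and small $\varepsilon$. ∎

We need three kinds of equators.

**Lemma 2.** *Each of the following metrics can be deformed, through Ricci-positive metrics, to a metric with the stated equator.*

1. *A core metric on $M^d$: the equator is the round $S^{d-1}$, and $B$ is the standard disc $D^d$.*
2. *The round metric on $S^{2i+2j+1}$, for $i,j\ge1$: the equator is $S^{2j}\times S^{2i}$ with a product of round metrics.*
3. *The round metric on $S^7$: the equator is $SU(3)/T^2$ with a normal homogeneous metric.*

*Proof.* In case 1, use Fermi coordinates along the boundary of the hemisphere. The metric equals $dr^2+\cos^2r\,g_{S^{d-1}}$ on one side, so it agrees with this metric to infinite order at $r=0$. Cutting off the difference is an arbitrarily $C^2$-small change, and it makes the metric round on a two-sided collar.

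In cases 2 and 3, the manifold $N$ is the principal orbit of a linear action of cohomogeneity one. The group $G$ is $SO(2j+1)\times SO(2i+1)$ in case 2, and $SU(3)$ acting on its Lie algebra in case 3.

Fix a bi-invariant metric $\beta$ on $G$, and let $h$ be the induced normal homogeneous metric on $N$. It is Ricci-positive. Write $h=\sum h_l$ according to the two sphere factors or the three real root spaces, and let $d_l$ be their dimensions. On the union of the principal orbits, the round metric is
$$dr^2+\sum f_l(r)^2h_l.$$
Up to positive constants, the $f_l$ are $\sin r$ and $\cos r$ on $(0,\pi/2)$ in case 2. In case 3 they are $\sin(r+l\pi/3)$, for $l=0,1,2$, on $(0,\pi/3)$. Thus $\Phi=\sum d_lf_l^{-2}$ satisfies $\Phi''>0$ and tends to infinity at both ends of the interval. Let $r_0$ be its minimum point. Choose a cutoff function $\chi$, compactly supported in the open interval and equal to $1$ near $r_0$.

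Consider the Cheeger deformation [Ch], that is, the quotient of the product of the round sphere and $(G,\varepsilon\beta)$ by the diagonal action. It has positive sectional curvature for every $\varepsilon>0$, and it tends to the round metric as $\varepsilon\to\infty$. It has the form $dr^2+\sum e^{2w_l}h_l$, where
$$e^{2w_l}=\frac{\varepsilon f_l^2}{\varepsilon+f_l^2}.$$
As $\varepsilon\to0$, we have $w_l=\frac12\log\varepsilon-\frac\varepsilon2f_l^{-2}+O(\varepsilon^2)$ in $C^2$ on the support of $\chi$.

Put $\bar w=\frac1n\sum d_lw_l$, and replace $w_l$ by $w_l+s\chi(\bar w-w_l)$ for $s\in[0,1]$. This does not change $\sum d_lw_l$. On the support of $\chi$, the slice metrics are $\varepsilon(h+O(\varepsilon))$, and $\mathsf S$ and $\mathsf S'$ are $O(\varepsilon)$. For unit $v$, formula (4) gives
$$\operatorname{Ric}(\partial_r,\partial_r)=\tfrac\varepsilon2\Phi''+O(\varepsilon^2),\qquad
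\operatorname{Ric}(\partial_r,v)=O(\varepsilon^{1/2}),\qquad
\operatorname{Ric}(v,v)\ge\kappa/\varepsilon$$
for some $\kappa>0$, uniformly in $s$. So all these metrics are Ricci-positive when $\varepsilon$ is small.

At $s=1$, the metric near $r_0$ is $dr^2+e^{2\bar w}h$. Since $\bar w'=-\varepsilon\Phi'/2n+O(\varepsilon^2)$, the function $\bar w$ has a critical point there. This gives the equator. ∎

## 4. Suspension of families

A *family over $S^k$ based at $(N,h)$* is a smooth bundle $E\to S^k$ with a fibrewise Ricci-positive metric $\gamma$, together with an isometry between the fibre over the base point $*$ and $(N,h)$. It has a class $[E]\in\pi_kB\mathrm{Diff}(N)$. By deforming $\gamma$ near the base point, we may replace $h$ by any metric in its component of $\mathcal R(N)$. This changes neither $[E]$ nor the isotopy class of the total metric.

Suppose that $(P,g)$ has equator $(N,h)$ and that $k\ge2$. Choose a smooth map of degree one
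$$e\colon S^{k-1}\times[0,1]\to S^k$$
that sends a neighbourhood of $(S^{k-1}\times\{0,1\})\cup(\{*\}\times[0,1])$ to $*$. Choose a horizontal distribution on $E$. Parallel transport along the loop $t\mapsto e(x,t)$ gives a holonomy $\theta_x$ and a path $\gamma_{x,t}$ in $\mathcal R(N)$ from $h$ to $\theta_x^*h$.

By Lemma 1, the manifolds $P_x$ form a family over $S^{k-1}$, which we may base at $(P,g)$. We call it the *suspension* $\Sigma E$. It contains the trivial subbundle $S^{k-1}\times A$.

**Proposition 3.**

1. *The assignment $[E]\mapsto[\Sigma E]$ is the restriction of a homomorphism $\pi_kB\mathrm{Diff}(N)\to\pi_{k-1}B\mathrm{Diff}(P)$. If $B=D^d$, the complement of $S^{k-1}\times\operatorname{int}A$ is a disc bundle with trivialised boundary. Its class is likewise the image of $[E]$ under a homomorphism to $\pi_{k-1}B\mathrm{Diff}_\partial(D^d)$.*
2. *There is a bordism $Z$ from $E$ to $\Sigma E$ with a psc metric that is a product near the boundary. Its boundary metrics are isotopic to the total metrics.*
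3. *For the base fibre $P\subset\Sigma E$ and any coefficients, $H^*(Z,P)\cong H^{*-k}(N)$. In degree $k$, the generator is pulled back along a map $(Z,P)\to(S^k,*)$ that extends the projection of $E$.*
4. *If $P$ is spin and $k+n\equiv3\pmod4$, each $z\in\pi_k(\mathcal R(N),h)$ has a suspension $\Sigma z\in\pi_{k-1}(\mathcal R(P),g)$ with $I(\Sigma z)=\pm I(z)$.*

*Proof.* **(1)** The map $x\mapsto\theta_x$ represents $[E]$ under $\pi_kB\mathrm{Diff}(N)\cong\pi_{k-1}\mathrm{Diff}(N)$. The manifolds $A\cup([0,T]\times N)\cup_\theta B$ form a bundle over the identity component $\mathrm{Diff}_0(N)$. Its based classifying map induces the first homomorphism. If $B=D^d$, omitting $A$ gives a based map $\mathrm{Diff}_0(N)\to B\mathrm{Diff}_\partial(D^d)$, which induces the second.

**(2)** Let $Q$ be $D^k\times[0,T]$ with a small open ball removed from its interior. Since $e$ has degree one, there is a smooth map $\bar e\colon Q\to S^k$ with the following properties.

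* It equals $e(x/|x|,\tau(r))$ for $|x|$ near $1$.
* It is constant with value $*$ for $r$ near $0$ and near $T$.
* Near the inner boundary, it is the collar projection followed by a standard identification with $S^k$.

Put
$$Z=(D^k\times A)\cup\bar e^*E\cup(D^k\times B).$$
Its two boundary components are $E$ and $\Sigma E$. Give $\bar e^*E$ the pulled-back horizontal distribution.

Choose a metric $q_D$ on $D^k$ that is a product near the boundary. Choose a metric $q$ and a positive function $\psi$ on $Q$ as follows. Away from a neighbourhood of the removed ball, $q=q_D+dr^2$ and $\psi=\phi(r)$. Near the inner boundary, $q$ is a product and $\psi=1$.

Fix $\eta>0$ so small that the strips $r\le\eta$ and $r\ge T-\eta$ miss that neighbourhood, and that on these strips $\bar e$ is constant and $\phi'\ne0$. For $\Lambda\ge1$, choose a smooth function $\lambda\colon[0,T]\to[1,\Lambda]$ that equals $1$ near the ends, equals $\Lambda$ on $[\eta,T-\eta]$, and is monotone on each strip.

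On the strips we have $\lambda'\phi'\ge0$. Hence, with respect to the arclength $\lambda\,dr$, the function $\phi$ is still concave and its slope has absolute value at most $|\phi'|$. By (5),
$$\operatorname{scal}(\lambda^2dr^2+\phi^2h)\ge\frac{\operatorname{scal}_h-n(n-1)\phi'^2}{\phi^2}>0\tag{8}$$
on the strips. This bound is independent of $\lambda$.

Over the part $\eta\le r\le T-\eta$ of $Q$, use the submersion metric $\Lambda^2q\oplus\psi^2\bar e^*\gamma$. On the rest of $Z$, use the product of $\Lambda^2q_D$ with $g|_A$, with $\lambda^2dr^2+\phi^2h$, or with $g|_B$, as appropriate. These fit together smoothly, and the result is a product near $\partial Z$. For large $\Lambda$ it is psc, by (8) and O'Neill's formula. On $E$ it is a total metric.

On $\Sigma E$, it is a submersion metric over $(S^{k-1},\Lambda^2q_D)$. Its fibre metrics are obtained from (6) by replacing $dr^2$ with $\lambda^2dr^2$. We claim that, for large $\Lambda$, increasing the factor on $S^{k-1}$ from $\Lambda^2$ to any $R^2\ge\Lambda^2$ preserves psc. Indeed, the middle part is an $N$-bundle over the Riemannian product $R^2q_D+\Lambda^2dr^2$, and the O'Neill error terms are $O(\Lambda^{-2})$ uniformly in $R$. Elsewhere the metric is a product whose fibre factor has a fixed positive lower bound on scalar curvature. So the boundary metric is isotopic to a total metric of the stretched family.

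Finally, replace $\lambda$ by $1+s(\lambda-1)$ for $s\in[0,1]$. This joins the stretched family to the original one through fibrewise psc metrics. On the strips, this follows from (8). In the middle, $\lambda\geq1$ is constant and
$$\operatorname{scal}(\lambda^2dr^2+h_r)=(1-\lambda^{-2})\operatorname{scal}(h_r)+\lambda^{-2}\operatorname{scal}(dr^2+h_r)>0.$$

**(3)** The set $K=(D^k\times\{0,T\})\cup(\{*\}\times[0,T])\subset Q$ is contractible, and $\bar e\colon(Q,K)\to(S^k,*)$ is a homotopy equivalence of pairs. The space $P\cup(D^k\times A)\cup(D^k\times B)$ deformation retracts to $P$. By excision,
$$H^*(Z,P)\cong H^*(\bar e^*E,\bar e^*E|_K)\cong H^*(E,N)\cong H^{*-k}(N).$$
The map $Z\to S^k$ is induced by $\bar e$ and is constant on $D^k\times(A\sqcup B)$.

**(4)** Take $E=S^k\times N$ with the product horizontal distribution. Then $\Sigma E=S^{k-1}\times P$ and $Z\cup(D^{k+1}\times N)=D^k\times P$. The assertion follows from part 2, formula (3), and (I1)–(I3). ∎

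## 5. The initial dimension

This section proves the case $k=d-5$ of Theorem A.

**Proposition 4.** *Let $m\ge2$, and let $g$ be a core metric on a closed spin manifold $M^{2m+2}$. Then $I$ is nonzero on $\pi_{2m-3}(\mathcal R(M),g)$.*

Put $i=\lceil m/2\rceil$ and $j=\lfloor m/2\rfloor$, and define:

| | $N$ | $a$ | $b$ |
|---|---|---|---|
| $m\ne3$ | $S^{2j}\times S^{2i}$ | $4i-2j$ | $4j-2i$ |
| $m=3$ | $SU(3)/T^2$ | $2$ | $4$ |

In each case, $a$ and $b$ are positive and even, and $a+b=\dim N=2m$. The manifold $N$ is simply connected and has only even-dimensional cells. It is stably parallelisable, since it is a hypersurface in a sphere. Let $h$ be the metric on $N$ from Lemma 2.

### 5.1. Two families of sphere bundles

Let $E_a\to S^a$ be an $N$-bundle, and let $\sigma_a$ be the pullback of the orientation class of $S^a$. The Serre spectral sequence collapses for parity reasons. So the kernel of $H^*(E_a)\to H^*(N)$ is canonically $\sigma_aH^*(N)$, and it contains all Pontryagin classes of positive degree. We use the same notation over $S^b$.

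**Lemma 5.** *There are families $E_a\to S^a$ and $E_b\to S^b$, based at $(N,h)$ and with spin total spaces, with the following property. Write $p_l(E_a)=\sigma_au_l$ and $p_l(E_b)=\sigma_bv_l$ for $l\geq1$. For $l,l'\ge1$ with $l+l'=m$, the number*
$$\langle u_lv_{l'}+u_{l'}v_l,[N]\rangle$$
*is nonzero if and only if $\{l,l'\}=\{i,j\}$.*

*Proof.* Suppose that $(N,h)$ is the sphere bundle of a vector bundle $\xi_0$ of rank at least $3$ over a Ricci-positive manifold $C$, and that $h$ is a connection metric. Let $\xi$ be any extension of $\xi_0$ over $S^a\times C$. We first show that $S(\xi)\to S^a$ can be made into a family based at $(N,h)$.

Extend the connection to $\xi$. This gives connection metrics on the fibres of $S(\xi)\to S^a$. Scale their spherical fibres $F$ by a factor $t$. By [Be, 9.70], for $X$ horizontal and $U$ vertical, the Ricci quadratic form evaluated on $X+U/t$ is
$$\operatorname{Ric}_C(X,X)-2t|\mathcal A_X|^2+2\omega(X,U)+|\mathcal AU|^2+t^{-2}\operatorname{Ric}_F(U,U).$$
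Here O'Neill's tensor $\mathcal A$ and the bilinear form $\omega$ are those of the metric with $t=1$. This expression is positive definite for small $t$, uniformly over $S^a$. It is also nonincreasing in $t$. So over the base point all the metrics with $0<t\le1$ are Ricci-positive, and the family can be based at $h$.

The stable tangent bundle of $S(\xi)$ is the pullback of $TC\oplus\xi$. We now choose the vector bundles.

*The case $m\ne3$.* Rationally, $BSO(2i+1)$ is a product of Eilenberg–MacLane spaces, with fundamental classes $p_1,\dots,p_i$. So there is a bundle of rank $2i+1$ over $S^{4i}$ with $p_i\ne0$. Pull it back along the collapse map $S^a\times S^{2j}\to S^{4i}$, and let $E_a$ be its sphere bundle. Then $u_i$ is a nonzero multiple of the orientation class of $S^{2j}$, and all other $u_l$ vanish.

Define $E_b$ by exchanging the roles of the two factors. Then $v_j$ is a nonzero multiple of the orientation class of $S^{2i}$, and all other $v_l$ vanish. This gives the required numbers.

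*The case $m=3$.* View $N$ as the space of ordered triples of orthogonal lines in $\mathbb C^3$. The first two lines define projections $N\to\mathbb{CP}^2$. Each is the sphere bundle of a vector bundle $\xi_0$ of rank $3$, and $h$ is a connection metric for each.

Let $y$ generate $H^2(\mathbb{CP}^2;\mathbb Z)$, and let $y_1,y_2$ be its two pullbacks. The first projection maps a fibre of the second isomorphically onto a projective line. Hence $\langle y_1y_2^2,[N]\rangle=\pm1$. Since $p_1(N)=0$, we have $p_1(\xi_0)=-3y^2$.

The map $p_1\colon BSO(3)\to K(\mathbb Q,4)$ is a rational equivalence. For $l\ge2$, it therefore induces
$$\pi_l\big(\operatorname{Map}(\mathbb{CP}^2,BSO(3)),\xi_0\big)\otimes\mathbb Q\cong H^{4-l}(\mathbb{CP}^2).$$
So $\xi_0$ has an extension over $S^2\times\mathbb{CP}^2$ with $p_1=-3y^2+\mu\sigma_ay$, and an extension over $S^4\times\mathbb{CP}^2$ with $p_1=-3y^2+\nu\sigma_b$, for some $\mu,\nu\ne0$. Use the first projection to define $E_a$ and the second to define $E_b$. Since $y^3=0$,
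$$
\begin{aligned}
p(E_a)&=(1+3y_1^2)(1-3y_1^2+\mu\sigma_ay_1)=1+\mu\sigma_ay_1,\\
p(E_b)&=(1+3y_2^2)(1-3y_2^2+\nu\sigma_b)=1+\nu\sigma_b+3\nu\sigma_by_2^2.
\end{aligned}
$$
Thus $\langle u_1v_2+u_2v_1,[N]\rangle=\pm3\mu\nu\ne0$.

*Spin structures.* In all cases, $w_2$ of the vertical tangent bundle vanishes on $N$, so it comes from the base sphere. Pulling back along a map of degree two makes the total space spin and doubles the $u_l$ or the $v_l$. ∎

### 5.2. Construction of the homotopy class

The manifold $X=(S^a\times S^b)\setminus\operatorname{int}D^{2m}$ deformation retracts to $S^a\vee S^b$. Pulling back $E_a\cup_NE_b$ gives an $N$-bundle $W\to X$ with a fibrewise Ricci-positive metric. The manifold $W$ is spin, because $H^2(W;\mathbb Z/2)$ injects into the sum of the corresponding groups of $E_a$ and $E_b$.

The boundary $E_0=\partial W$ is a family over $S^{2m-1}$ based at $(N,h)$. Its class in $\pi_{2m-1}B\mathrm{Diff}(N)$ is the Whitehead product of $[E_a]$ and $[E_b]$. Using Lemma 2, we suspend twice:

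* $E_1=\Sigma E_0$ is a family over $S^{2m-2}$, based at the round $S^{2m+1}$;
* $E_2=\Sigma E_1$ is a family over $S^{2m-3}$, based at $(M,g)$.

Let $Z_1$ and $Z_2$ be the associated bordisms. From now on, $A$ denotes the complement of a disc in $M$, as used in the second suspension.

By Proposition 3(1), the bundle $E_2$ is the union of $S^{2m-3}\times A$ and a disc bundle classified by an element of
$$\pi_{2m-3}B\mathrm{Diff}_\partial(D^{2m+2}).$$
By (2), this element has finite order, say $\ell$. Replace $E_a$ by its pullback along a map of degree $\ell$, and repeat the construction. The conclusion of Lemma 5 still holds. By bilinearity of the Whitehead product and Proposition 3(1), the disc bundle is now trivial relative to its boundary.

Choose such a trivialisation. Then $E_2=S^{2m-3}\times M$, and its fibre metrics define a class
$$z\in\pi_{2m-3}(\mathcal R(M),g).$$
Form the closed oriented $4m$-manifold
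$$Y=W\cup_{E_0}Z_1\cup_{E_1}Z_2\cup_{E_2}(D^{2m-2}\times M).\tag{9}$$
We show below that $Y$ is spin. Give $E_0,E_1,E_2$ their total metrics. The first three pieces of (9) then have index zero, by (I1), (I3) and Proposition 3(2). So (I2) and (3) give
$$I(z)=\pm\hat A(Y).\tag{10}$$

### 5.3. The topology of $Y$

The two copies of $D^{2m-2}\times A$ in (9) form a copy of $S^{2m-2}\times A$. Replacing $A$ by a disc gives a manifold
$$Y'=W\cup Z_1\cup Z_2'\cup(D^{2m-2}\times S^{2m+2}).$$
Topologically, $Z_2'$ is the bordism of Proposition 3 for $P=S^{2m+2}$.

The manifold $Y$ is the fibrewise connected sum of $Y'$ and $S^{2m-2}\times M$ along $S^{2m-2}$. So it is oriented bordant to their disjoint union, and $\hat A(Y)=\hat A(Y')$. The gluing hypersurface $S^{2m-2}\times S^{2m+1}$ is simply connected, so $Y$ is spin if $Y'$ is.

**Lemma 6.** *The last three pieces of $Y'$ have trivial rational Pontryagin classes and satisfy $H^{2m}=0$. The manifold $Y'$ is spin.*

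*Proof.* By Proposition 3(3), the manifold $Z_1$ has no cohomology in positive even degrees, with coefficients in $\mathbb Q$ or $\mathbb Z/2$.

By the same proposition, the cohomology of $Z_2'$ in positive even degrees lies in degrees $2m-2$ and $2m+2$. It is detected by restriction to the fibre $S^{2m+2}$ and to any section of $E_1\to S^{2m-2}$. As a suspension, $E_1$ contains a trivial subbundle of codimension zero, and we take a constant section of that subbundle. The tangent bundle of $Z_2'$ is stably trivial on both spheres. Hence $w_2(Z_2')$ and the rational Pontryagin classes of $Z_2'$ vanish. The corresponding statements for $D^{2m-2}\times S^{2m+2}$ are clear.

All four pieces are therefore spin. The gluing hypersurfaces are simply connected, except for $S^1\times S^6$ when $m=2$. In that case, the spin structures induced from the two sides agree on $S^1\times D^6$, since each extends over the product $D^2\times D^6$. So they agree on $S^1\times S^6$. ∎

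**Lemma 7.** *The signature of $Y'$ is zero. Among its decomposable Pontryagin monomials, $p_ip_j$ has nonzero value on $[Y']$ and all others have value zero.*

*Proof.* By parity, the Leray–Hirsch theorem applies to $W\to X$. After choosing lifts of a basis of $H^*(N)$, we have
$$
\begin{aligned}
H^*(W)&=\langle1,\sigma_a,\sigma_b\rangle\otimes H^*(N),\\
H^*(W,\partial W)&=\langle\sigma_a,\sigma_b,\sigma_a\sigma_b\rangle\otimes H^*(N),
\end{aligned}
$$
with $\sigma_a^2=\sigma_b^2=0$. Moreover, $p_l(W)=\sigma_au_l+\sigma_bv_l$.

The image of $H^{2m}(W,\partial W)$ in $H^{2m}(W)$ is $\sigma_aH^b(N)\oplus\sigma_bH^a(N)$. Both summands are isotropic for the nondegenerate intersection form on this image. So $W$ has signature zero. By Lemma 6 and Novikov additivity, so does $Y'$.

By Lemma 6, the class $p_l(Y')$ vanishes on the three gluing hypersurfaces. It therefore lifts to a sum of relative classes, one on each piece. The summand on $W$ has the form
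$$\bar p_l=\sigma_au_l+\sigma_bv_l+\sigma_a\sigma_bw$$
for some $w\in H^*(N)$. Let $\pi$ be a Pontryagin monomial of positive degree. It vanishes on the last three pieces, so
$$\langle p_l\pi,[Y']\rangle=\langle\bar p_l\cup\pi(W),[W,\partial W]\rangle.$$
This is zero if $\pi$ has at least two factors. For $\pi=p_{l'}$, it equals $\langle u_lv_{l'}+u_{l'}v_l,[N]\rangle$. Now apply Lemma 5. ∎

*Proof of Proposition 4.* By (10), it remains to deduce $\hat A(Y')\ne0$ from Lemma 7. This step is [FR, Lemma 2.5]; we include a short proof.

Let $s_l=\pm l\,p_l+(\text{decomposables})$ be the power sum classes. Then
$$\hat{\mathcal A}=\exp\sum_{l\ge1}\alpha_ls_l,\qquad \mathcal L=\exp\sum_{l\ge1}(-t_l\alpha_l)s_l,$$
where, with $B_{2l}$ the Bernoulli numbers,
$$\alpha_l=-\frac{B_{2l}}{2l\,(2l)!}\ne0,\qquad t_l=2^{2l+1}(2^{2l-1}-1)>0.$$
By Lemma 7, $s_is_j[Y']\ne0$, and all other decomposable monomials in the $s_l$ vanish on $[Y']$. So $\hat A(Y')=x+x'$, where $x=\alpha_ms_m[Y']$ and $x'\ne0$ is the contribution of $s_is_j$. The signature theorem gives $0=-t_mx+t_it_jx'$. Therefore
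$$\hat A(Y')=\Big(1+\frac{t_it_j}{t_m}\Big)x'\ne0.\qquad∎$$

## 6. Proofs of the theorems

**Proof of Theorem A.** Write $k+d+1=4m$. Condition (1) says that $m\ge2$ and $2m+2\le d\le4m-2$. Fix $m$ and induct on $d$. The case $d=2m+2$ is Proposition 4.

For larger $d$, the induction hypothesis gives a class $z\in\pi_{k+1}\mathcal R(S^{d-1})$, based at the round metric, with $I(z)\ne0$. By Lemma 2, a metric in the component of $g$ has the round $S^{d-1}$ as an equator. By Proposition 3(4), the class $\Sigma z\in\pi_k(\mathcal R(M),g)$ has nonzero index. ∎

**Proof of Theorem B.** Since $d$ is odd, every $k$ in (1) is even and at most $d-7$. Theorem A therefore gives classes $z_k\in\pi_{k+1}\mathcal R(S^{d-1})$ with $I(z_k)\ne0$. Looping these maps and concatenating gives a map
$$\Omega:=\prod_k\Omega S^{k+1}\longrightarrow\Omega\mathcal R(S^{d-1}).$$
The space $\Omega$ has a CW model of finite type. Its rational cohomology is a polynomial ring on classes $y_k$ dual to the spheres $S^k\subset\Omega S^{k+1}$.

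Let $X$ be the $D$-skeleton, for any $D>d$. After a homotopy, the loops parametrised by $X$ are smooth and constant near their ends, and they agree with $z_k\circ e$ on each $S^k$. Lemma 1, with $\theta_x=\mathrm{id}$, gives a map from $X$ to the component of $g$ in $\mathcal R(M)$. Its restriction to $S^k$ is a suspension of $z_k$.

By Proposition 3(4), the pullback of $c_k$ is therefore a nonzero multiple of $y_k$ plus a polynomial in generators of lower degree. Such elements again freely generate $\mathbb Q[y_k]$. So the $c_k$ satisfy no relation in degrees below $D$. Since $D$ is arbitrary, they are algebraically independent. ∎

**Proof of Theorem C.** Write $a+p=4i$ and $b+q=4j$. Then $2j<p<4i$ and $2i<q<4j$. Under these inequalities, [FR, §2] constructs an $S^p\times S^q$-bundle over $X=S^a\times S^b$ that contains a trivialised disc bundle and whose total space is spin with nonzero $\hat A$-genus.

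Take the fibrewise connected sum with $X\times M'$. As in Section 5.3, this gives an $M$-bundle $E\to X$ whose total space is spin and has the same $\hat A$-genus.

Consider the associated bundle with fibre $\mathcal F(M)$. The obstructions to sections through $g$ over $S^a$ and $S^b$ lie in $\pi_{a-1}(\mathcal F(M),g)$ and $\pi_{b-1}(\mathcal F(M),g)$. If either has infinite order, we are done.

Otherwise, pull back along a product of self-maps of the spheres, of nonzero degrees, that kills both obstructions. Since $X$ is stably parallelisable, the total space remains spin, and its $\hat A$-genus is multiplied by the product of the degrees. There is now a section over $X\setminus\operatorname{int}D^{a+b}\simeq S^a\vee S^b$.

Trivialise $E$ over $D^{a+b}$. The boundary values of the section give a class $z\in\pi_{a+b-1}(\mathcal F(M),g)$. The equivariant map $\iota\colon\mathcal F(M)\to\mathcal R^+(M)$ turns the section into a fibrewise psc metric. By (I2), (I3) and (3),
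$$I(\iota_*z)=\pm\hat A(E)\ne0.$$
Hence $z$ has infinite order. ∎
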